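\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\V{\mathbb{V}}
\def\E{\mathcal{E}}
\def\M{\mathcal{M}}
\def\G{\mathcal{G}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{exampl}{Example}
\begin{document}
\title{Finite orbits of the braid group on degenerate arrangements of reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Tuples of reflections with a finite braid group orbit occur as monodromy data of algebraic isomonodromic deformations, notably those attached to Frobenius manifolds.

Consider a Fuchsian system
\[
\frac{dy}{dx}=\sum_{i=1}^n\frac{A_i}{x-u_i}\,y
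\]
with monodromy matrices $r_1,\dots,r_n$, taken up to simultaneous conjugation. When the poles move isomonodromically along the braid $\sigma_i$, the pair $(r_i,r_{i+1})$ is replaced by
\begin{equation}\label{braid}
(r_ir_{i+1}r_i^{-1},\,r_i).
\end{equation}
An algebraic solution of Schlesinger's equations therefore gives a finite orbit; see \cite{Co} for the converse.

To reflections $r_i=1-v_i\otimes f_i$ one attaches the arrangement matrix $B_{ij}=f_i(v_j)$. For reflections of period two and symmetric $B$, the finite orbits were found by Dubrovin and Mazzocco \cite{DM} when $n=3$, and by Stefanov \cite{St} for every $n$. For $n\ge3$ the indecomposable matrices in finite orbits are the Gram matrices of possibly redundant generators of finite Coxeter groups. Michel \cite{Mi}, repairing an argument of Humphries, gave a short proof of the corresponding statement for invertible $B$ and orbits of the tuples themselves.

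The theorem of \cite{St} concerns matrices, and a singular matrix does not determine the reflections. One also needs the space $K\subset\ker B$ of linear relations among the $v_i$ and the space $L\subset\ker B^T$ of relations among the $f_i$. In corank at least two these are continuous parameters. The question of when their orbit is finite is left open in \cite{St}.

This article answers it. Let $B$ be the Gram matrix of $n$ generators of an irreducible finite Coxeter group of rank $m$, and let their product fix a space of dimension $d$. The kernel of $B$ carries a natural skew form, whose radical $R$ has dimension $d$. We prove that \emph{the orbit is finite if and only if each of $K$ and $L$ is either the whole kernel or a subspace of $R$} (Corollary~\ref{coxeter}). Decomposable matrices are treated too, so all tuples with a symmetrizable matrix are covered.

The main result, Theorem~\ref{main}, goes further. It allows complex reflections of any finite order and non-symmetrizable matrices, and the semisimplified group need not be finite. We ask only that each singular indecomposable block of $B$ be irreducible and have a quasi-unipotent product. For period two the first condition is automatic. One new possibility appears. If an explicit Hermitian form on $\ker B/R$ is definite at every Galois conjugate, then the subspaces containing $R$ are allowed as well. In particular we find the finite orbits of affine reflections with finite irreducible linear part, in every dimension. An example shows that the theorem is false without quasi-unipotence. We do not list the non-symmetrizable \emph{matrices} with finite orbit; the theorem reduces the problem for tuples to the problem for matrices.

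The closest earlier work is that of Cousin and Moussard \cite{CM}, who found all finite orbits for affine transformations of a line. Irreducible tuples of rank two are treated in \cite{LT,LLL,BM}. For a representation of rank $m$ of a finite group, Landesman, Litt and Sawin \cite{LLS} exclude nonzero vectors with finite orbit in parabolic cohomology when there are more than $3m^2+8m$ branch points. Here we need every $n$, subspaces of every dimension, and the contribution of infinity.

Our approach is Hodge-theoretic. The parameters $K,L$ correspond to subspaces of twisted cohomology groups. By moving a single pole we show that the Hodge filtration is generically transverse to every flat subspace, and this leaves room for very few invariant subspaces. The idea of confronting a Hodge filtration with an isomonodromic deformation is due to Landesman and Litt \cite{LL}. Its rank two form in \cite{LLL} is the model for Section~\ref{hodge}. The passage from rigidity to Hodge structures is Simpson's \cite{S2}.

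\section{Arrangements and the action of the braid group}

\subsection{Matrices and their realizations}

\begin{defn}
A \emph{reflection} of a finite-dimensional complex space $V$ is a map $r=1-v\otimes f$ with $f(v)=1-\zeta$, where $\zeta\ne1$ is a root of unity. An \emph{arrangement} is an ordered tuple of reflections.
\end{defn}

Orbits of arrangements are taken up to simultaneous conjugation, and orbits of matrices up to conjugation by diagonal matrices. We call $B$ \emph{symmetrizable} if it is equivalent to a symmetric matrix with $B_{ii}=2$. Draw an arrow $i\to j$ when $B_{ij}\ne0$. The matrix is \emph{indecomposable} if this graph is connected, and \emph{irreducible} if it is strongly connected.

The braid $\sigma_i^{-1}$ moves $r_{i+1}$ to the left without changing it. Thus any subarrangement can be brought to the first places, and subarrangements inherit finiteness of the orbit.

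Define $P:\C^n\to V$ and $Q:V\to\C^n$ by $Pe_i=v_i$ and $Qw=(f_i(w))$, so that $QP=B$. Let $S$ be the upper triangular matrix with $S_{ii}=1$ and $S_{ij}=B_{ij}$ for $i<j$. Expanding the product gives
\begin{equation}\label{prod}
c:=r_1\cdots r_n=1-PS^{-1}Q .
\end{equation}
Put $C=1-S^{-1}B$. Its eigenvalues other than $1$ are those of $c$. We call $B$ \emph{quasi-unipotent} if they are roots of unity. Finally, put
\[
N=\ker B,\quad N'=\ker B^T,\quad K=\ker P\subset N,\quad L=\ker Q^T\subset N'.
\]
The next lemma is a basis-free form of the description of realizations in \cite{St}.

\begin{lem}\label{real}
An arrangement is determined up to conjugation by $(B,K,L)$ and $\dim V$. All pairs of subspaces $K\subset N$, $L\subset N'$ occur.
\end{lem}
\begin{proof}
Let $(P,Q)$ and $(P_1,Q_1)$ have the same data. Then $g:Px\mapsto P_1x$ is an isomorphism $\im P\to\im P_1$ with $Q_1g=Q$. Extend it first by an isomorphism $\ker Q\to\ker Q_1$. Since $\im Q=\im Q_1$, it then extends to $V$ with $Q_1g=Q$.

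For existence, let $Y$ be a complement of $\im B$ in the annihilator of $L$. Take $V=\C^n/K\oplus Y$ and $Q(x,w)=Bx+w$.
\end{proof}

The \emph{minimal realization} is $V_0=\C^n/N$, of dimension $m=\operatorname{rank}B$. If $B$ is irreducible, so is $V_0$: a nonzero invariant subspace contains one $v_i$, and hence all of them.

\begin{defn}
Let $R\subset N$ and $R'\subset N'$ be the two kernels of the pairing $y^TSx$, where $y\in N'$, $x\in N$. Let $h$ be its rank.
\end{defn}

\subsection{The parameters as cohomology classes}\label{coh}

The free group $\Pi=\langle\gamma_1,\dots,\gamma_n\rangle$ is the fundamental group of $\C\setminus\{u_1,\dots,u_n\}$. Its action on $V_0$ defines a local system $\V$. Writing $j$ for the inclusions of the punctured line, put
\[
H=H^1(\C,j_*\V)\ \supset\ H_0=H^1(\P^1,j_*\V).
\]
Classes in $H$ are represented by cocycles $\alpha(\gamma_i)=a_iv_i$, and the coboundaries are those with $a\in\im B$. Hence $H=\C^n/\im B=(N')^*$.

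By \eqref{prod}, $\alpha(\gamma_1\cdots\gamma_n)=PS^{-1}a$. The class lies in $H_0$ when this vector lies in $(c-1)V_0$, that is, when $a\in SN+\im B$. With $d=\dim\ker(c-1)|_{V_0}$ we obtain
\begin{equation}\label{dims}
H_0=(R')^\perp,\qquad H/H_0\cong V_0/(c-1)V_0,\qquad h=n-m-d .
\end{equation}
Likewise the cocycles $\beta(\gamma_i^{-1})=b_if_i$ identify $H^1(\C,j_*\V^*)$ with $N^*$, and $H^1(\P^1,j_*\V^*)$ with $R^\perp$.

Our pairing is the cup product. Indeed, let $a=Sx$ and $b=S^Ty$, and write $\alpha(\gamma_i)=(1-r_i)w_i$. Evaluation on the relative fundamental cycle $\sum_i[\gamma_1\cdots\gamma_{i-1}|\gamma_i]$ gives, up to sign,
\begin{multline}\label{cup}
\sum_i\langle\beta(\gamma_i^{-1}),w_i\rangle-\sum_i\langle\beta((\gamma_1\cdots\gamma_{i-1})^{-1}),\alpha(\gamma_i)\rangle\\
=y^TSa-y^T(S-1)a=y^TSx .
\end{multline}

In any realization, $V_0$ is the quotient of $\im P$ by its fixed vectors. A vector $w\in V$ gives a cocycle $\gamma\mapsto w-\gamma w$ with $a=Qw$, and the classes of these cocycles form the subspace $L^\perp\subset H$. Covectors give $K^\perp$ in the same way. This description does not involve the generators of $\Pi$. So the braids act on $K$ and $L$ through their natural action on cohomology.

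\section{Arrangement matrices with finite orbits}

\subsection{Algebraic restrictions}

\begin{lem}\label{oneway}
Let $B$ be indecomposable, with $B_{ii}=2$ and a finite orbit. Then $B$ is irreducible or $(B-2)^2=0$. In particular, it is irreducible if it is singular.
\end{lem}
\begin{proof}
If every arrow has an opposite one, $B$ is irreducible. Suppose that $B_{ij}\ne0=B_{ji}$, and that $B_{ki}\ne0$ for some $k\ne i$. A braid permutes the triple formed by $r_i,r_j,r_k$ cyclically, up to conjugation. So we may assume that $r_i,r_j$ are adjacent in it. Twisting this pair conjugates it by powers of $r_ir_j$. The element $(r_ir_j)^{2p}$ fixes $v_i$ and sends $v_j$ to $v_j-2pB_{ij}v_i$. It changes the invariant $B_{kj}/(B_{ki}B_{ij})$ by $-2p$, so the orbit is infinite.

Thus $B_{ki}=0$ for all $k\ne i$. By transposition, $B_{jk}=0$ for all $k\ne j$. Therefore no arrow joining $i$ or $j$ to another vertex has an opposite one. By connectedness every vertex is a source or a sink, and $(B-2)^2=0$.
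\end{proof}

For $I\subset\{1,\dots,n\}$ let $B_I$ be the principal submatrix, and $C_I$ the corresponding matrix $C$.

\begin{lem}\label{sub}
If $B$ is quasi-unipotent and has a finite orbit, every $B_I$ is quasi-unipotent.
\end{lem}
\begin{proof}
We may assume that $B_I$ is indecomposable and $I=\{1,\dots,k\}$. Use the realization $V=\C^n$, $P=1$, which is determined by $B$. The element $c_I=r_1\cdots r_k$ acts as $C_I$ on $\C^I$ and trivially on $V/\C^I$. The full twist of the first $k$ strands conjugates $r_1,\dots,r_k$ by $c_I$. Hence there are $p>0$ and $g\in GL(V)$ such that $c_I^{-p}g$ commutes with $r_1,\dots,r_k$, while $g$ commutes with the other reflections. Since $B_I$ is indecomposable, $g=\mu C_I^p$ on $\C^I$ for a scalar $\mu$.

Let $s$ be an eigenvalue of $C_I$, and let $W$ be the generalized eigenspace of $g$ for $\mu s^p$. It is invariant under $c$, $c_I$ and $r_{k+1},\dots,r_n$. The determinants of $c$ and of these reflections on $W$ are roots of unity. Hence so is
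\[
\det(c_I|_W)^p=s^{\,p\dim(W\cap\C^I)},
\]
and the exponent is positive.
\end{proof}

\begin{lem}\label{arith}
Let $B$ be irreducible and quasi-unipotent, with a finite orbit. Then the character of $V_0$ takes values in the ring of integers $\mathfrak o$ of a cyclotomic field, and $V_0$ has an invariant non-degenerate Hermitian form. There are countably many classes of such $B$.
\end{lem}
\begin{proof}
Put $p_i=v_i\otimes f_i$. Since $p_iAp_i=\tr(p_iA)p_i$, the character is expressed through the finitely many \emph{cycles} $\tr(p_{i_1}\cdots p_{i_k})$ with distinct indices. We claim that each cycle is a universal integer polynomial in the $\zeta_i^{\pm1}$ and the numbers
\begin{equation}\label{partial}
\tr(r'_1\cdots r'_l-1),
\end{equation}
where $r'$ runs over the braid transforms of $r$.

Use induction on $k$, and pass to the subarrangement of the $k$ indices involved. Work modulo polynomials in shorter cycles. The increasing cycle is $\pm\tr(r_1\cdots r_k-1)$, which settles $k\le2$. The braid $\sigma_i$ replaces $(p_i,p_{i+1})$ by $((1-p_i)p_{i+1}(1+\zeta_i^{-1}p_i),\,p_i)$. Expand a cycle of length $k$ of the new tuple. Terms containing $p_i$ in two non-adjacent places split into shorter cycles. What remains is a power of $\zeta_i$ times the old cycle with $i$ and $i+1$ exchanged. Every cyclic order can be reached in this way, which proves the claim.

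By Lemma~\ref{sub}, the products in \eqref{partial} have roots of unity as eigenvalues. So the numbers \eqref{partial} are cyclotomic integers, and they agree for the dual and the complex conjugate of $V_0$. An irreducible representation is determined by its character, and all assertions follow.
\end{proof}

Under the hypotheses of this lemma we have $f_i=(1-\zeta_i)(\,\cdot\,,v_i)/(v_i,v_i)$. This identifies $N'$ with the complex conjugate of $N$. Multiplied by $\sqrt{-1}$, the pairing $y^TSx$ becomes
\begin{equation}\label{psi}
\psi(x)=\sqrt{-1}\Bigl(\sum_{i<j}\bar x_ix_j(v_j,v_i)+\sum_i\frac{(v_i,v_i)}{1-\zeta_i}|x_i|^2\Bigr),\qquad x\in N.
\end{equation}
The real part of the bracket is $\frac12(Px,Px)=0$. Thus $\psi$ is a Hermitian form, with radical $R$.

\begin{defn}\label{definite}
The matrix $B$ is \emph{totally definite} if, for each Galois conjugate of $B$, the form $\psi$ is positive or negative definite on $N/R$. This includes the cases $h\le1$. Put
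\[
(E,E')=\begin{cases}(R,R')&\text{if $B$ is totally definite,}\\ (N,N')&\text{otherwise.}\end{cases}
\]
\end{defn}

\subsection{The local system of a finite orbit}

Let $B$ be irreducible with a finite orbit. The stabilizer $\Gamma$ of its class in the pure braid group defines a finite cover $U$ of the ordered configuration space. Put
\[
X=\{(x,u)\in\C\times U:\ x\ne u_1,\dots,u_n\}.
\]
A continuous section running close to $u_1$ gives $\pi_1(X)=\Pi\rtimes\Gamma$, with $\Gamma$ centralizing $\gamma_1$. By Schur's lemma, the action of each $\beta\in\Gamma$ on $\Pi$ is induced by a unique $g_\beta\in GL(V_0)$ with $g_\beta v_1=v_1$. These maps extend $\V$ to $X$. The groups $H$ then form a local system on $U$, whose monodromy is the action of Section~\ref{coh}.

We use two known results.
\begin{itemize}
\item An irreducible local system on a smooth quasi-projective variety has a tame pure imaginary pluriharmonic metric, unique up to a constant factor \cite{Mo}. Its connection splits as $D+\theta+\bar\theta$, with $D$ unitary, and $D+t\theta+\bar t\bar\theta$ is flat for $|t|=1$. We call the resulting local system $\V_t$.
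\item On a curve, a Higgs residue eigenvalue $z$ of parabolic weight $a$ corresponds to a monodromy eigenvalue $\exp(-2\pi\sqrt{-1}\,a+4\pi\operatorname{Im}z)$ of filtration weight $-2\operatorname{Re}z$. The nilpotent parts on corresponding graded pieces agree \cite{S1}. ``Pure imaginary'' means $\operatorname{Re}z=0$.
\end{itemize}
Consequently $\V_t$ has the same local monodromies as $\V$ at the $u_i$. For $t$ near $1$ it remains irreducible on the fibres. It therefore defines an irreducible matrix $B_t$, whose class is fixed by $\Gamma$. An eigenvalue $s$ of $c$ is replaced by one of modulus $|s|^{\operatorname{Re}t}$, and is unchanged if $|s|=1$.

For completeness we first derive the known classification of symmetric matrices. The last paragraph of the proof is Michel's argument.

\begin{thm}[\cite{DM,St,Mi}]\label{sym}
An indecomposable symmetrizable matrix of size $n\ge3$ has a finite orbit if and only if its minimal realization generates a finite Coxeter group.
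\end{thm}
\begin{proof}
Sufficiency is clear. Let $B$ be symmetric with a finite orbit. Each class contains finitely many symmetric matrices. The twist $\sigma_1^2$ multiplies each row $(B_{k1},B_{k2})$, $k\ge3$, by $C_{\{1,2\}}$, which has determinant $1$ and trace $B_{12}^2-2$. One of these rows is nonzero, so $B_{12}\in2\cos\pi\Q$. The same then holds for every entry. In particular there are countably many such matrices.

On a fibre $\V$ is self-dual. By uniqueness of the metric so is $\V_t$, and hence $B_t$ is symmetrizable. Countability forces $|s|=1$ for each eigenvalue $s$ of $C$. These eigenvalues are algebraic integers, and the argument applies to all Galois conjugates of $B$. So $B$ is quasi-unipotent.

By Lemma~\ref{sub}, each real matrix $C_I$ has its eigenvalues on the unit circle. Hence $\det B_I=\det(1-C_I)\ge0$. Thus $B$ and all its Galois conjugates are positive semidefinite. The group acting on $V_0$ preserves a lattice and a totally positive definite form, so it is finite.
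\end{proof}

From here until Section~\ref{last}, $B$ is irreducible and quasi-unipotent, with a finite orbit. Take the field in Lemma~\ref{arith} to be non-real. Let $\Lambda$ be the $\mathfrak o$-span of $\Pi v_1$. It is a lattice, since the covectors $f_1\circ\gamma$ span $V_0^*$ and take values in $\mathfrak o$ on $\Lambda$. Each $g_\beta$ preserves $\Lambda$ and the Hermitian form, which we normalize by $(v_1,v_1)=1$. So $\det g_\beta$ is an element of $\mathfrak o$ of modulus one, hence a root of unity, and $\det\V$ has finite order.

\begin{lem}\label{vhs}
The local system $\Lambda$ on $X$ underlies a polarizable integral variation of Hodge structure of weight $0$. The Galois conjugates $\V^\tau$ are complex subvariations, and $\Lambda\otimes_\Z\C=\bigoplus_\tau\V^\tau$.
\end{lem}
\begin{proof}
We follow \cite{S2}. Since $\det\V$ has finite order, $\tr\theta=0$ and $\det\V_t=\det\V$. For $t$ near $1$ the $B_t$ lie in countably many classes, by Lemma~\ref{arith}. Each class determines $\V_t$ up to a character of $\Gamma$ of order dividing $m$. Hence there is an isomorphism $\phi:\V_t\to\V_{t'}$ with $t'/t$ not a root of unity.

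By uniqueness of the metric, $\phi$ multiplies it on each fibre by a constant. As $\det\phi$ is constant, we may take $\phi$ unitary. Then it commutes with $D$, and $\phi\theta\phi^{-1}=(t'/t)\theta$. Its eigenbundles, graded by powers of $t'/t$, make $\V$ a polarized complex variation.

Do this for one embedding $\tau$ in each conjugate pair, and use the conjugate structure for the other. The polarization of $\V^\tau$ is a real multiple of $(\ ,\ )^\tau$. Choose a real element $\epsilon$ of the field having the signs of these multiples. The trace of $\epsilon(\ ,\ )$ to $\Q$ polarizes $\Lambda$.
\end{proof}

If $\V^\tau$ has a single Hodge type, we take it to be $(0,0)$ and call $\V^\tau$ \emph{unitary}.

\section{Monodromy on the space of parameters}\label{hodge}

\subsection{Moving one pole}

Let $u$ vary in a small ball in $U$, over which we identify the spaces $H$ by parallel transport. A \emph{very general} point is a point of a suitable countable intersection of dense open subsets.

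Regard $v_i$ as a multivalued flat section near $x=u_i$. Let $\lambda=(\lambda_i)$ be any list of exponents for which $(x-u_i)^{\lambda_i}v_i$ is single-valued. Note that $\lambda_i\notin\Z$. Extend $\V\otimes\mathcal O$ to a bundle $\E_\lambda$ on $\P^1$ as follows. Near $u_i$ it is generated by the flat sections in $\ker f_i$ and by $(x-u_i)^{\lambda_i}v_i$. At infinity it is Deligne's extension, with exponents in $[0,1)$. These bundles depend holomorphically on $u$. We write $(l)$ for the twist by $l\cdot\infty$, and $\lambda+q$ for $(\lambda_i+q)$.

With $\nabla=d/dx$, the complex $\E_{\lambda+1}\xrightarrow{\nabla}\E_\lambda(-1)$ resolves $j_*\V$ on $\C$. At infinity it is the logarithmic de Rham complex. This gives an exact sequence
\begin{equation}\label{exact}
H^0(\E_\lambda(-1))\longrightarrow H\longrightarrow H^1(\E_{\lambda+1}).
\end{equation}
Let $A_\lambda\subset H$ be the image of the first map, $s\mapsto[s\,dx]$.

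\begin{lem}\label{generic}
Fix a subspace $Z\subset H$. For very general $u$ and all $\lambda,l$:
\begin{enumerate}
\item[(a)] $H^0(\E_\lambda(l))=0$ or $H^1(\E_\lambda(l))=0$;
\item[(b)] $Z\cap A_\lambda=0$ or $Z+A_\lambda=H$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $\lambda[k]=(\lambda_1-k,\lambda_2,\dots,\lambda_n)$. First fix $u$. The Serre duals of the spaces $H^1(\E_{\lambda[k]}(l))$ form a decreasing chain of finite-dimensional spaces of $\V^*$-valued forms. A form in their intersection annihilates $v_1$ near $u_1$. By analytic continuation it annihilates $\Pi v_1$, so it is zero. Together with \eqref{exact} this gives
\begin{equation}\label{large}
H^1(\E_{\lambda[k]}(l))=0,\qquad A_{\lambda[k]}=H\qquad\text{for }k\gg0 .
\end{equation}

Now fix $\lambda,l$. Consider the space $H^0(\E_\lambda(l))$ in case (a), and the space of $s\in H^0(\E_\lambda(-1))$ with $[s\,dx]\in Z$ in case (b). On a dense open set of $u$ these spaces form a holomorphic vector bundle. If its rank is zero there is nothing to prove. Otherwise take a nonzero local section $s(x,u)$. Again by irreducibility, $f_1(s)$ does not vanish identically. So the component of $s$ along $v_1$ is
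\[
(x-u_1)^\mu\bigl(a(u)+O(x-u_1)\bigr)v_1,\qquad \mu\in\lambda_1+\Z_{\ge0},\quad a\not\equiv0 .
\]
Differentiate covariantly in $u_1$, keeping $x$ fixed. This preserves the conditions at $u_2,\dots,u_n,\infty$ and on the component in $\ker f_1$. In case (b) it also preserves the condition $[s\,dx]\in Z$, because $Z$ is flat. Since $\mu\notin\Z$, the $p$-th derivative has exponent exactly $\mu-p$ wherever $a(u)\ne0$.

At such $u$, suitable derivatives of $s$ are global sections of $\E_{\lambda[k]}(l)$ which span its quotient by $\E_\lambda(l)$. Hence $H^1(\E_\lambda(l))$ injects into $H^1(\E_{\lambda[k]}(l))$. In case (b) we also get $A_{\lambda[k]}\subset Z+A_\lambda$. Now apply \eqref{large}. There are countably many pairs $\lambda,l$.
\end{proof}

\subsection{The Hodge filtration}

For a polarizable integral variation of weight $0$, such as $\Lambda$, the following facts are known. We state them for the summand $\V$.
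\begin{enumerate}
\item[(H1)] The groups $H$ form a complex summand of an admissible graded-polarizable integral variation of mixed Hodge structure on $U$. The part $H_0$ has weight $1$ and is polarized by the cup product. The quotient $H/H_0$ has weights at least $2$. If $\V$ is unitary, the possible types are $(1,0),(0,1)$ on $H_0$ and $(1,1)$ on $H/H_0$ \cite{Zu,SZ,Sa}.
\item[(H2)] On each fibre, the sheaf $\M=\bigcup_\lambda\E_\lambda$ has an exhaustive increasing filtration by coherent subsheaves $\M_q$ extending the Hodge bundles $F^{-q}$. It is zero for $q\ll0$, and $\M_{q+1}=\M_q+\nabla\M_q$ on $\C$ for $q\gg0$. The complexes $\M_{q-1}\to\M_q(-1)$ filter the de Rham complex and induce the Hodge filtration $F^{1-q}H$. The spectral sequence degenerates at the first page \cite{Zu,Sa}.
\item[(H3)] A polarized complex variation on $U$ is a direct sum of subvariations with irreducible monodromy \cite{De}.
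\item[(H4)] The monodromy invariants of an admissible real variation on $U$ form a constant subvariation \cite{SZ}. The connected algebraic monodromy group of an admissible integral variation has a unipotent solvable radical \cite{An}.
\end{enumerate}

\begin{lem}\label{filtration}
\begin{enumerate}
\item[(a)] For a fixed subspace $Z\subset H$ and very general $u$, each $F^pH$ satisfies $Z\cap F^pH=0$ or $Z+F^pH=H$.
\item[(b)] If $\V$ is not unitary, then $H$ has at most one Hodge type.
\end{enumerate}
\end{lem}
\begin{proof}
Fix $u$. For large $q$ the sheaf $\M_q$ contains one of the bundles $\E_\lambda$, and so is itself one of them. By (H2) there is a $\lambda$ with $\M_q=\E_{\lambda-q}$ for all large $q$. We shall prove that
\begin{equation}\label{FA}
F^{1-q}H=A_{\lambda-q}\qquad\text{for all }q.
\end{equation}

Put $\G_q=\M_q/\M_{q-1}$. The connection induces $\mathcal O$-linear maps $\vartheta:\G_{q-1}\to\G_q(-1)$. The sheaf $j_*\V$ has no cohomology on $\C$ in degrees $0$ and $2$. So degeneration gives
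\[
H^0(\ker\vartheta)=0,\qquad H^1(\coker\vartheta)=0 .
\]
On $\P^1$ the first equality persists under negative twists, and the second under positive twists.

By the second, $H^1(\G_{q-1}(l))\to H^1(\G_q(l-1))$ is onto for $l\ge0$. Induction on $q$ gives $H^1(\G_q(l))=0$, and hence $H^1(\M_q(l))=0$, for $l\ge-1$. Therefore the bundle $\M_q$ is globally generated, and $F^{1-q}H$ is the image of $H^0(\M_q(-1))$.

By the first, $\vartheta^l:H^0(\G_q)\to H^0(\G_{q+l}(-l))$ is injective. So if a global section $s$ lies in $\M_q$ but not in $\M_{q-1}$, then $\nabla^ls$ lies in $\M_{q+l}(-l)$ but not in $\M_{q+l-1}(-l)$. Each derivative lowers the non-integral exponents by exactly one. Taking $l$ large, we find that $s$ lies in $\E_{\lambda-q}$ but not in $\E_{\lambda-q+1}$. Hence $H^0(\M_q)=H^0(\E_{\lambda-q})$.

Thus, in a splitting of $\E_{\lambda-q}$ into line bundles, $\M_q$ is the sum of those of non-negative degree. This proves \eqref{FA}. Part (a) follows from Lemma~\ref{generic}(b), which holds for all $\lambda$ at once.

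For (b), take $u$ very general and choose $q$ with $0<\operatorname{rank}\M_q<m$. Then $\E_{\lambda-q}$ has a section, so $H^1(\E_{\lambda-q})=0$ by Lemma~\ref{generic}(a). By \eqref{exact} and \eqref{FA}, $F^{-q}H=H$. This bundle also has a summand of negative degree, so $H^1(\E_{\lambda-q}(-1))\ne0$. The same lemma gives $H^0(\E_{\lambda-q}(-1))=0$, whence $F^{1-q}H=0$. So the Hodge filtration has at most one jump. The argument for $\overline\V$ shows the same for the conjugate filtration.
\end{proof}

\subsection{Invariant subspaces}

Let $G$ be the identity component of the Zariski closure of the image of $\Gamma$ in $GL(N)\times GL(N')$. Since $\V^*\cong\overline\V$, (H4) shows that $G$ has no nontrivial characters.

\begin{thm}\label{mono}
The group $G$ acts trivially on $R$ and on $N/E$. Every $G$-invariant subspace of $N$ is contained in $R$ or contains $E$. The same holds for $N',R',E'$.
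\end{thm}
\begin{proof}
By symmetry it suffices to treat $N'=H^*$. In view of \eqref{dims}, we must prove three statements:
\begin{enumerate}
\item $G$ is trivial on $H/H_0$, and also on $H_0$ if $B$ is totally definite;
\item if $B$ is not totally definite, $G$ is irreducible on $H_0$;
\item an invariant subspace of $H$ contains $H_0$ or is contained in it.
\end{enumerate}
We may replace $B$ by a Galois conjugate. We also pass to a finite cover of $U$, so that $\Gamma$ maps into $G$. Write $F=F^1H$. By \eqref{cup}, (H1) and Lemma~\ref{filtration}(b), the form $\psi$ is indefinite exactly when $\V$ is unitary and both types $(1,0),(0,1)$ occur. Otherwise $H_0$ has at most one type.

1. For every Galois conjugate, $H/H_0$ has at most one Hodge type. So its polarization is definite. The monodromy on the sum of the conjugates preserves a lattice and a definite form, and is therefore finite. The same applies to $H_0$ if $B$ is totally definite.

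2. Choose a conjugate with $\psi$ indefinite, so that $F\ne H$. If $H_0$ is reducible, (H3) gives $H_0=Z\oplus Z'$ with nonzero subvariations. We may assume $Z\cap F\ne0$. Lemma~\ref{filtration}(a) gives $Z+F=H$, and hence $Z'\subset F$. Applied to $Z'$, the lemma now gives $F=H$, a contradiction.

3. Suppose that $Z$ is invariant, $Z\not\subset H_0$, and $Z_0:=Z\cap H_0\ne H_0$. Then $0\ne H_0\ne H$, so all conjugates of $\V$ are unitary by Lemma~\ref{filtration}(b). If $B$ is totally definite, choose a conjugate for which $H_0$ has type $(0,1)$. Otherwise $Z_0=0$ by statement 2, and we choose a conjugate with $\psi$ indefinite. In both cases $Z_0$ is a subvariation, and
\begin{equation}\label{proper}
Z_0+F\ne H .
\end{equation}
The space $Z+H_0$ is a subvariation too, because $H/H_0$ has a single type. Apply (H4) to $M\oplus\overline M$, where $M=(Z+H_0)/Z_0$. By statement 1, the invariants of $M$ contain $Z/Z_0$. So they have a nonzero part of type $(1,1)$, and the constant space $F^1M^\Gamma$ is nonzero.

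We obtain a flat vector $z\notin Z_0$ which lies in $Z_0+F$ for all $u$. The fixed subspace $Z_0+\C z$ then meets $F$ for all $u$. By \eqref{proper}, its sum with $F$ is never $H$. This contradicts Lemma~\ref{filtration}(a).
\end{proof}

\section{General arrangement in a finite orbit}\label{last}

\subsection{The main theorem}

Now let $B$ be arbitrary, with indecomposable blocks $B_1,\dots,B_k$. Then $N=\bigoplus N_a$ and $N'=\bigoplus N'_a$. We denote the projections by $\pi_a$. The subspaces $K$ and $L$ need not respect these decompositions.

\begin{thm}\label{main}
Consider an arrangement with data $(B,K,L)$, in which every singular block $B_a$ is irreducible and quasi-unipotent. Its orbit is finite if and only if every block has a finite orbit and, for every singular block,
\begin{equation}\label{cond}
\bigl(\pi_aK\subset R_a\ \text{ or }\ K\supset E_a\bigr)\quad\text{and}\quad
\bigl(\pi_aL\subset R'_a\ \text{ or }\ L\supset E'_a\bigr).
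\end{equation}
Here $E_a,E'_a$ are given by Definition~\ref{definite}.

For reflections of period two the irreducibility hypothesis may be omitted. For symmetrizable $B$ both hypotheses may be omitted, and $E_a=N_a$, $E'_a=N'_a$.
\end{thm}
\begin{proof}
Reflections in different blocks commute. So a pure braid acts on each block through the braid obtained by forgetting the other strands. The pure braid group maps onto the product of the pure braid groups of the blocks. Hence $B$ has a finite orbit exactly when all blocks do, and we assume this from now on.

The diagonal matrices commuting with $B$ form a torus $T=(\C^*)^k$. By Lemma~\ref{real} and Section~\ref{coh}, the arrangement has a finite orbit exactly when a subgroup of finite index in $\prod\Gamma_a$ preserves the $T$-orbit of $(K,L)$. The product is over the singular blocks. That $T$-orbit is locally closed, so the condition says that $\prod G_a$ preserves it. This group commutes with $T$. It would therefore act on the $T$-orbit through a homomorphism to a quotient torus of $T$, and such a homomorphism is trivial. Thus the orbit is finite if and only if every $G_a$ preserves $K$ and $L$.

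By Theorem~\ref{mono}, condition \eqref{cond} implies this invariance. Conversely, let $K$ be invariant and let $x\in\pi_aK\setminus R_a$. Put $K_a=K\cap N_a$. Since $G_a$ acts only on $N_a$, we have $gx-x\in K_a$ for $g\in G_a$. So both $K_a$ and $K_a+\C x$ are invariant.

If $K_a\not\subset R_a$, then $K_a\supset E_a$. If $K_a\subset R_a$, the inclusions $K_a+\C x\supset E_a\supset R_a$ force $K_a=R_a$ and $\dim E_a/R_a\le1$. A block which is not totally definite has $h\ge2$, so here $E_a=R_a=K_a$. The argument for $L$ is the same.

The assertion on period two is Lemma~\ref{oneway}. A singular symmetric block with a finite orbit comes from a finite Coxeter group. This is Theorem~\ref{sym} in size at least three, and is clear in size two, where $B_{12}=\pm2$. Such a block is quasi-unipotent. Its form $\psi$ is $\sqrt{-1}$ times a real skew form, and has signature $(h/2,h/2)$. So it is totally definite only if $R_a=N_a$.
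\end{proof}

For $n\le2$ the pure braids act by conjugation, and every orbit is finite. For larger $n$, Theorems~\ref{sym} and~\ref{main} answer the question of \cite{St}. In the indecomposable case the answer reads as follows.

\begin{cor}\label{coxeter}
An arrangement of $n\ge3$ reflections of period two, with an indecomposable symmetric matrix $B$, has a finite orbit if and only if
\begin{enumerate}
\item $B$ is the Gram matrix of a system of generators of a finite Coxeter group;
\item each of $K,L$ equals $\ker B$ or lies in the radical $R$ of the form $S-S^T$ on $\ker B$.
\end{enumerate}
Here $\dim R=d$, and $R=\ker B$ exactly when $n=m+d$.
\end{cor}

\begin{cor}
Let $r_1,\dots,r_n$ be affine reflections of $\C^m$ with no common fixed point, whose linear parts generate a finite irreducible group. Their orbit up to affine conjugation is finite if and only if either $n=m+d$, or $B$ is totally definite and $r_1\cdots r_n$ has a fixed point.
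\end{cor}
\begin{proof}
View the $r_i$ as linear maps of $\C^{m+1}$. Then $K=N$ and $L^\perp=\C\xi$, where $\xi\ne0$ is the class of the translation parts. The inclusion $L\supset N'$ is impossible. The inclusion $L\supset R'$ means $\xi\in H_0$, that is, the product has a fixed point. The inclusion $L\subset R'$ means $H_0=0$ or $H_0=\C\xi$. In the last case $h=1$, so $B$ is totally definite.
\end{proof}

\subsection{Examples}

\begin{exampl}
For the $3\times3$ matrix with all entries $2$ we have $m=1$, $d=0$ and $R=0$. The two-parameter family of realizations displayed in \cite{St} has $\dim K=\dim L=1$, so all its orbits are infinite. For the tuple $(s,s,t,t)$, where $s,t$ generate $W(A_2)$, we have $m=d=2$. All realizations of its matrix have finite orbits.
\end{exampl}

\begin{exampl}
When the group acting on $V_0$ is finite, total definiteness can be read from eigenvalues. Write $\zeta_i=e^{2\pi\sqrt{-1}a_i}$, and let $e^{2\pi\sqrt{-1}b_j}$ be the eigenvalues of $c^{-1}$ on $V_0$. For $l$ prime to a common denominator of these numbers put
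\[
\nu(l)=\sum_i\{la_i\}+\sum_j\{lb_j\}-m ,
\]
where braces denote fractional parts. By the Chevalley--Weil formula \cite{CW}, the Hodge numbers of the $l$-th conjugate of $H_0$ are $\nu(l)$ and $\nu(-l)$. So $B$ is totally definite exactly when $\nu(l)\nu(-l)=0$ for all such $l$.

Take one of the Shephard--Todd groups $G_4,G_{25},G_{32}$, of rank $m=2,3,4$. Repeat each of its $m$ generating reflections of order three, three times in succession. Then $c=1$, and the two Hodge numbers are $0$ and $m$. This gives a family of finite orbits of affine reflections with infinite image, parametrized by $\P^{m-1}$.
\end{exampl}

\begin{exampl}
Quasi-unipotence cannot be dropped, even for period two. Let $\varphi$ be a rational function of degree four, with four simple poles and six distinct critical values. Let $\mathbb L$ be the rank one local system with monodromies $a,-a^{-1},-a^{-1},a$ at the poles, where $a$ is not a root of unity. The direct image $\varphi_*\mathbb L$ gives six reflections of period two in $\C^4$. They generate an irreducible group, since it induces all permutations of the coordinate axes and contains a non-scalar diagonal matrix. There are finitely many pairs $(\varphi,\mathbb L)$ with given critical values, up to isomorphism, so $B$ has a finite orbit.

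Here $H=H^1(\P^1\setminus\{\text{poles}\},\mathbb L)$ has dimension two, and $R'=0$. The cross-ratio of the poles is a non-constant algebraic function of the critical values. Hence, up to finite index, $\Gamma$ acts on $\P(H)$ as the mapping class group of the four-punctured sphere. By \cite[Table 1]{CM}, exactly two points have a finite orbit under that group. So for $K=N$ exactly two lines $L\subset N'$ give finite orbits. Condition \eqref{cond} would allow either all lines or none.
\end{exampl}

\section{Conclusion}

For symmetrizable matrices the question of which arrangements have finite orbits is now settled. The same holds for arrangements of complex reflections with an irreducible matrix whose minimal realization generates a finite group.

Three problems are not solved here. The first is to list the irreducible non-symmetrizable matrices with finite orbit. The second concerns singular blocks which are not quasi-unipotent, where the last example shows that the answer must take another form. The third concerns reducible indecomposable blocks for reflections of higher order, where Lemma~\ref{oneway} does not apply.

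\end{document}
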